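\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ac}{^{\mathrm{ac}}}
\newcommand{\jc}[1]{^{#1\text{-}\mathrm{jc}}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Char}{char}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{quest}{Question}

\title{Triviality of arc closures depends on the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

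\begin{abstract}
The main theorem of \cite{Mallory} asserts that every proper ideal of a Noetherian local $k$-algebra with separable residue field is arc-closed. We give a short proof of this statement for every field $k$ of positive characteristic. For every field of characteristic zero we show that it is false, and that the local isomorphism problem has a negative answer even for Artinian germs.
\end{abstract}

\section{Introduction}

Fix a field $k$. To a point $x$ of a $k$-scheme $X$ one attaches the schemes $J_\ell(X)_x$ of $\ell$-jets based at $x$, for $\ell\in\N\cup\{\infty\}$; jets of order $\infty$ are called arcs. These schemes are functorial in the germ $(X,x)$, and one would like to know how much of the germ they remember. De Fernex, Ein, and Ishii \cite{DEI} studied the following form of a question of Hauser:

\begin{quest}[embedded local isomorphism problem]
Suppose a closed embedding of germs $(X,x)\to(Y,y)$ identifies $J_\ell(X)_x$ with $J_\ell(Y)_y$ for every $\ell\le\infty$. Must it be an isomorphism?
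\end{quest}

When the answer is yes for every such embedding, $(Y,y)$ is said to have the \emph{embedded local isomorphism property}. In \cite{DEI} this property is translated into the equality $(0)\ac=(0)$ in $\mathcal O_{Y,y}$, where $\fa\mapsto\fa\ac$ is an operation on ideals called the arc closure. The equality is proved there for graded rings, for reduced germs of finite type, and for hypersurfaces, and is shown to fail for a non-Noetherian ring. The Noetherian case is left as a problem.

Mallory \cite[Theorems 1.1 and 5.1]{Mallory} states that, over any field $k$, one has $\fa\ac=\fa$ for all proper ideals of a Noetherian local $k$-algebra whose residue field is separable over $k$. His argument, the only one we know of, reduces to Gorenstein Artinian rings, embeds these as modules in graded rings by Matlis duality, and concludes through a theory of arc closures of submodules.

\emph{That statement cannot be proved in full, because it is false in characteristic zero.} We prove it, by a much shorter route, over exactly those fields for which it is true:

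\begin{thm}\label{introp}
Suppose $\Char k=p>0$. Let $(R,\m,L)$ be a local $k$-algebra with $L$ separable over $k$. Then every proper ideal $\fa$ satisfies $\fa\ac=\bigcap_n(\fa+\m^n)$. In particular, $\fa\ac=\fa$ when $R$ is Noetherian.
\end{thm}

\begin{cor}\label{introcor}
In positive characteristic, a Noetherian germ with residue field separable over $k$ has the embedded local isomorphism property.
\end{cor}

\begin{thm}\label{introzero}
Suppose $\Char k=0$. In the Artinian local $k$-algebra
\[
R=k[x,y,z]\big/\bigl((x^3-yz,\ y^3-xz,\ z^3-xy)+(x,y,z)^5\bigr),
\]
whose residue field is $k$, the element $xyz$ is nonzero and lies in $(0)\ac$. The closed embedding $\Spec R/(xyz)\to\Spec R$ gives a negative answer to the question above.
\end{thm}

Remark~\ref{gap} locates the faulty step in \cite{Mallory}, which affects that argument in every characteristic. We have found no earlier record of the failure. We also show that in characteristic zero every proper ideal containing $\m^4$ is arc-closed, so that our example has the least possible order of nilpotence.

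The proof of Theorem~\ref{introp} runs as follows. As in \cite{Mallory}, we pass to a quotient with nilpotent maximal ideal and choose a coefficient field. As in the graded case \cite[Theorem 5.8(a)]{DEI}, it then suffices to exhibit one injective arc. We take the tautological arc $f\mapsto\sum_j f^{(j)}t^j$ and write down a linear map recovering $f$ from the single coefficient $f^{(q)}$, where $q$ is a large power of $p$. That this map is well defined comes down to one identity between products of linear forms over $\F_p$. Beyond the definitions, we use only the existence of coefficient fields and Krull's intersection theorem.

Theorem~\ref{introzero} rests on the remark that in characteristic zero a function with zero differential is constant along every arc. The existence of nonconstant such functions on Artinian schemes is well known. It belongs to the circle of ideas of Reiffen \cite{Reiffen} and Saito \cite{Saito} on the Poincar\'e lemma and quasihomogeneity; see \cite{Lopatkin} for a recent study.

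Section~\ref{closures} recalls the definitions, and Section~\ref{polys} establishes the polynomial identity. Theorem~\ref{introp} is proved in Section~\ref{mainsec}. Section~\ref{zero}, whose counterexample depends only on Section~\ref{closures}, treats characteristic zero. We end with two questions in Section~\ref{questions}.

\section{Arc and jet closures}\label{closures}

All rings are commutative. Let $\ell\in\N\cup\{\infty\}$, with the convention $t^\infty=0$. For a $k$-algebra $R$ we have $J_\ell(\Spec R)=\Spec R_\ell$, where the $k$-algebra $R_\ell$ comes with maps $D_i\colon R\to R_\ell$ for $0\le i<\ell+1$ and is characterized by the following universal property \cite{Vojta}. For every $k$-algebra $B$, there is a bijection between sets of $k$-algebra homomorphisms
\begin{equation}\label{univ}
\Hom(R_\ell,B)\to\Hom\bigl(R,B[[t]]/t^{\ell+1}\bigr),\qquad
\phi\mapsto\Bigl(f\mapsto\sum_i\phi(D_if)\,t^i\Bigr).
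\end{equation}
We regard $R_\ell$ as an $R$-algebra through $D_0$. For an ideal $\fa\subset R$, let $\fa_\ell\subset R_\ell$ be the ideal generated by all $D_if$ with $f\in\fa$, so that $(R/\fa)_\ell=R_\ell/\fa_\ell$. If $(R,\m)$ is local, the scheme of $\ell$-jets based at the closed point is $\Spec R_\ell/\m R_\ell$.

\begin{dfn}[\cite{DEI}]
Let $\fa$ be a proper ideal of a local $k$-algebra $(R,\m)$. Its \emph{$\ell$-jet closure} is
\[
\fa\jc\ell=\{f\in R: D_if\in\fa_\ell+\m R_\ell\text{ for all }0\le i<\ell+1\},
\]
and its \emph{arc closure} is $\fa\ac=\fa\jc\infty$.
\end{dfn}

\begin{rem}\label{geom}
The embedding $\Spec R/\fb\to\Spec R$ induces an isomorphism on $\ell$-jets based at the closed point exactly when $\fb_\ell\subset\m R_\ell$, that is, when $\fb\subset(0)\jc\ell$.
\end{rem}

By a \emph{local $\ell$-jet} of $R$ we mean a $k$-algebra homomorphism $\gamma\colon R\to B[[t]]/t^{\ell+1}$ with $\gamma(\m)\subset(t)$, where $B$ is any $k$-algebra. For $\ell=\infty$ we call it a \emph{local arc}. We use the definition in the following form (compare \cite[Lemmas 3.2 and 3.3]{DEI}):

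\begin{lem}\label{test}
An element $f\in R$ lies in $\fa\jc\ell$ if and only if every local $\ell$-jet that kills $\fa$ also kills $f$.
\end{lem}

\begin{proof}
Under \eqref{univ}, the local $\ell$-jets killing $\fa$ correspond to the homomorphisms $\phi$ killing $\fa_\ell+\m R_\ell$. An element $D_if$ is killed by all of these if and only if it lies in that ideal.
\end{proof}

\section{Products of linear forms}\label{polys}

The hypothesis on the characteristic enters our proof only through the next lemma.

\begin{lem}\label{coeffs}
Let $p$ be a prime, $N\ge1$, and $q=p^{N-1}$. There are elements $c(j_1,\dots,j_d)\in\F_p$, defined for $1\le d\le N$ and positive integers $j_1,\dots,j_d$, and symmetric in their arguments, such that $c(q)=1$ and
\begin{equation}\label{merge}
c(n,j_1,\dots,j_e)=\sum_{\substack{i+j=n\\ i,j\ge1}}c(i,j,j_1,\dots,j_e)
\qquad\text{whenever }0\le e\le N-2.
\end{equation}
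\end{lem}

\begin{proof}
Let $H_d=\{a\in\F_p^d:a_1+\dots+a_d=1\}$, and let $c(j_1,\dots,j_d)$ be the coefficient of $z_1^{j_1}\cdots z_d^{j_d}$ in the symmetric polynomial
\[
F_d(z_1,\dots,z_d)=\prod_{a\in H_d}(a_1z_1+\dots+a_dz_d)^{p^{N-d}}.
\]
Since $F_1=z_1^q$, we have $c(q)=1$. Adding the first two coordinates defines a map $H_{e+2}\to H_{e+1}$ all of whose fibers have $p$ elements, so
\[
F_{e+1}(z,z_1,\dots,z_e)=F_{e+2}(z,z,z_1,\dots,z_e).
\]
As $H_{e+2}$ contains the standard basis vectors, $F_{e+2}$ is divisible by each of its variables, so only positive exponents occur in it. Comparing coefficients of $z^nz_1^{j_1}\cdots z_e^{j_e}$ now gives \eqref{merge}.
\end{proof}

\begin{rem}
These products are classical in modular invariant theory \cite{Dickson,Mui}: $F_d$ is a power of the M\`ui invariant $\prod_v(z_1+v)$, where $v$ runs over the $\F_p$-span of the $z_i-z_1$. Compatibility along diagonals is the condition familiar from the Ran space \cite{BD}. The device used below, a linear map that annihilates multiples of a set of relations, is analogous to the ``designs'' used for Nullstellensatz degree bounds \cite{BP}. No result of these works is needed.
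\end{rem}

\section{The main result}\label{mainsec}

We use separability in the following standard form \cite[Theorem 26.9]{Matsumura}: if $L/k$ is a separable field extension, not necessarily algebraic, and $I$ is a nilpotent ideal of a $k$-algebra $A$, then every $k$-algebra map $L\to A/I$ lifts to $A$. We prove Theorem~\ref{introp} together with a bound on the order of the jets required:

\begin{thm}\label{main}
Suppose $\Char k=p>0$. Let $(R,\m,L)$ be a local $k$-algebra with $L$ separable over $k$, and let $\fa$ be a proper ideal. Then
\begin{equation}\label{bound}
\fa\jc\ell\subset\fa+\m^{N+1}\qquad\text{for all $N\ge1$ and $p^{N-1}\le\ell\le\infty$.}
\end{equation}
Moreover $\fa\ac=\bigcap_n(\fa+\m^n)$, and this equals $\fa$ if $R$ is Noetherian.
\end{thm}

\begin{proof}
Put $q=p^{N-1}$ and $A=R/(\fa+\m^{N+1})$. The maximal ideal $\n$ of $A$ satisfies $\n^{N+1}=0$, so by separability we may write $A=L\oplus\n$ with $L$ a subfield containing $k$. We will construct a local arc $\gamma\colon A\to B[[t]]$ that is injective modulo $t^{q+1}$. For $\ell\ge q$, the composite $R\to A\to B[[t]]/t^{\ell+1}$ is then a local $\ell$-jet with kernel $\fa+\m^{N+1}$, and Lemma~\ref{test} gives \eqref{bound}.

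\smallskip\noindent\emph{Step 1: the arc.}
Let $T=\Sym_L\bigl(\bigoplus_{j\ge1}\n\bigr)$, and write $f^{(j)}\in T$ for the copy of $f\in\n$ in the $j$-th summand. Let $K\subset T$ be the ideal generated by the elements
\[
r_n(f,g)=(fg)^{(n)}-\sum_{\substack{i+j=n\\ i,j\ge1}}f^{(i)}g^{(j)}\qquad(f,g\in\n,\ n\ge1).
\]
Set $B=T/K$ and
\[
\gamma(b+f)=b+\sum_{j\ge1}f^{(j)}t^j\qquad(b\in L,\ f\in\n).
\]
This map is $L$-linear, and it is multiplicative because the $r_n(f,g)$ vanish in $B$. So it is a local arc.

\smallskip\noindent\emph{Step 2: injectivity.}
Take $c$ from Lemma~\ref{coeffs}, and set $c(j_1,\dots,j_d)=0$ for $d>N$. Define an $L$-linear map $\Phi\colon T\to A$ by $\Phi(1)=1$ and
\[
\Phi\bigl(f_1^{(j_1)}\cdots f_d^{(j_d)}\bigr)=c(j_1,\dots,j_d)\,f_1\cdots f_d .
\]
This is well defined, since the right side is $L$-multilinear in the $f_i$ and symmetric in the pairs $(f_i,j_i)$.

As a vector space, $K$ is spanned by the products $r_n(f,g)\,h_1^{(j_1)}\cdots h_e^{(j_e)}$ with $e\ge0$ and $h_i\in\n$. The image of such a product under $\Phi$ is
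\[
\Bigl(c(n,j_1,\dots,j_e)-\sum_{\substack{i+j=n\\ i,j\ge1}}c(i,j,j_1,\dots,j_e)\Bigr)\,fgh_1\cdots h_e .
\]
If $e\le N-2$, the scalar is zero by \eqref{merge}. Otherwise $fgh_1\cdots h_e\in\n^{N+1}=0$. Thus $\Phi$ descends to $B$. Applied to the coefficients of $1$ and $t^q$ in $\gamma(b+f)$, it returns $b$ and $c(q)f=f$. Hence $\gamma$ is injective modulo $t^{q+1}$, and \eqref{bound} is proved.

\smallskip
Taking $\ell=\infty$ in \eqref{bound} gives $\fa\ac\subset\bigcap_n(\fa+\m^n)$. Conversely, a local arc killing $\fa$ sends this intersection into $\bigcap_n(t^n)=0$, so equality holds by Lemma~\ref{test}. If $R$ is Noetherian, the intersection is $\fa$ by Krull's intersection theorem.
\end{proof}

Corollary~\ref{introcor} follows by taking $\fa=(0)$ and applying Remark~\ref{geom}. The separability hypothesis cannot be dropped:

\begin{exa}
Let $L=\bigcup_e\F_p(u^{1/p^e})$ and $R=L[\epsilon]/\epsilon^2$. Make $R$ an algebra over $k=\F_p(s)$ by $s\mapsto u+\epsilon$, and let $\gamma\colon R\to B[[t]]$ be a local arc. The series $\gamma(u)$ is a $p^e$-th power for every $e$, so it is constant. The series $\gamma(u+\epsilon)$ is constant by $k$-linearity. Hence $\gamma(\epsilon)\in B\cap(t)=0$, and $\epsilon\in(0)\ac$.
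\end{exa}

\section{Characteristic zero}\label{zero}

\begin{proof}[Proof of Theorem~\ref{introzero}]
Let $w\in R$ be the class of $xyz$. To see that $w\ne0$, let $\theta\colon k[x,y,z]\to k$ send a polynomial to the sum of its coefficients at the four monomials $x^4,y^4,z^4,xyz$. For a monomial $v$, each of $vx^3$ and $vyz$ is among these four exactly when $v=x$. So $\theta$ kills all multiples of $x^3-yz$, and by symmetry all multiples of the other two binomials. It also kills $(x,y,z)^5$. Thus $\theta$ descends to $R$, and $\theta(w)=1$.

Next, the relations of $R$ give $w=x^4=y^4=z^4$. For any derivation $\delta$ from $R$ to an $R$-module, we therefore have
\[
4\,\delta w=4(yz\,\delta x+xz\,\delta y+xy\,\delta z)
=4x^3\delta x+4y^3\delta y+4z^3\delta z=3\,\delta w,
\]
so that $\delta w=0$.

Now let $\gamma\colon R\to B[[t]]/t^{\ell+1}$ be a local $\ell$-jet, with $\ell\le\infty$, and write $\gamma(w)=\sum b_it^i$. Since $w\in\m$, we have $b_0=0$. The map $\frac d{dt}\circ\gamma\colon R\to B[[t]]/t^\ell$ is a derivation for the module structure given by $\gamma$, so $ib_i=0$ for $1\le i<\ell+1$. As $\Char k=0$, it follows that $\gamma(w)=0$.

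By Lemma~\ref{test}, $w\in(0)\jc\ell$ for every $\ell\le\infty$. By Remark~\ref{geom}, the embedding $\Spec R/(w)\to\Spec R$ induces isomorphisms on all schemes of jets and arcs based at the closed point, although it is not an isomorphism.
\end{proof}

\begin{rem}\label{gap}
The step that fails in \cite{Mallory} is Lemma~4.3, which compares closures of modules over a local ring $R$ and over a quotient $R/I$. Put $C=R_\infty/\m R_\infty$, and let $\lambda\colon R\to C[[t]]$ be the universal local arc. The proof of that lemma appeals to the universal property of the arc of $R/I$ to obtain a map
\[
(C/I_\infty C)[[t]]\longrightarrow R/I\otimes_RC[[t]]=C[[t]]/\lambda(I)C[[t]].
\]
But that property concerns targets of the form $B[[t]]$, and the ring on the right is not given in this form. On the left, every coefficient of $\lambda(g)$ has been set to zero for $g\in I$; on the right, only the series $\lambda(g)$ itself. The natural map goes in the opposite direction.
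\end{rem}

Part of Theorem~\ref{main} does survive in characteristic zero. The next statement strengthens \cite[Lemma 3.3]{Lopatkin}, by which elements of $\m$ with zero differential in a finite-dimensional local $\mathbb C$-algebra lie in $\m^4$. By Theorem~\ref{introzero}, the exponent $4$ cannot be increased.

\begin{prop}
Suppose $\Char k=0$, and let $\fa$ be a proper ideal of a local $k$-algebra $(R,\m,L)$. Then $\fa\ac\subset\fa+\m^4$. In particular, $\fa$ is arc-closed if it contains $\m^4$.
\end{prop}

\begin{proof}
The extension $L/k$ is separable, so we may write $A=R/(\fa+\m^4)=L\oplus\n$. Form $T$, $K$, and $\gamma$ as in Step~1 above, which did not use the characteristic. As in Step~2, it suffices to find an $L$-linear map $\Phi\colon T\to A$ that kills $K$ and satisfies $\Phi(1)=1$ and $\Phi(f^{(3)})=f$.

Grade $T$ by giving $f^{(j)}$ weight $j$. Then $K$ is generated by homogeneous elements of positive weight. Choose an $L$-linear projection $f\mapsto\bar f$ of $\n$ with kernel $\n^2$. Let $\Phi(1)=1$, let $\Phi$ vanish in weights other than $0$ and $3$, and put
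\[
\Phi(f^{(3)})=f,\qquad
\Phi(f^{(1)}g^{(2)})=\bar fg-\tfrac12\bar f\bar g,\qquad
\Phi(f^{(1)}g^{(1)}h^{(1)})=fgh.
\]
The weight-three part of $K$ is spanned by the elements
\[
r_3(f,g),\qquad r_2(f,g)h^{(1)},\qquad r_1(f,g)h^{(2)},\qquad r_1(f,g)h_1^{(1)}h_2^{(1)}.
\]
Their images are $(f-\bar f)(g-\bar g)$, $(\bar h-h)fg$, $0$, and $fgh_1h_2$, respectively. All of these lie in $\n^4=0$.
\end{proof}

\section{Further questions}\label{questions}

\begin{rem}
The three binomials in Theorem~\ref{introzero} generate the Jacobian ideal of $x^4+y^4+z^4-4xyz$, and the example is an instance of a general phenomenon. Let $f$ lie in the maximal ideal of $\mathbb C[x_1,\dots,x_n]_{(x_1,\dots,x_n)}$, with Jacobian ideal $J$. The chain rule shows that $f$ is constant along every local arc killing $J$, so $f\in J\ac$. If $f$ has an isolated critical point, then by Saito's theorem \cite{Saito} we have $f\in J$ only when $f$ is quasihomogeneous in suitable analytic coordinates. So in characteristic zero the arc closure is nontrivial on very natural ideals of regular rings. Can it be computed by a finite procedure, at least for $\m$-primary ideals?
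\end{rem}

\begin{rem}
The threshold $p^{N-1}$ in \eqref{bound} is independent of $R$ and $\fa$. Some dependence on $p$ is unavoidable: read in characteristic $p$, the proof of Theorem~\ref{introzero} gives $0\ne w\in(0)\jc{(p-1)}$ in a ring with $\m^5=0$. We do not know whether, for fixed $p$, the best threshold grows exponentially with $N$.
\end{rem}

\end{document}
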